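\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}

\newcommand\K{{\mathbb K}}
\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\LL{{\mathcal L}}
\newcommand\TT{{\mathcal T}}
\newcommand\UU{{\mathcal U}}
\newcommand\mm{{\mathfrak m}}
\newcommand\nn{{\mathfrak n}}
\newcommand\del{\partial}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Irr{Irr}

\begin{document}

\title[Harish-Chandra modules in odd characteristic]
{Classification of simple Harish-Chandra modules for generalized Witt algebras in odd characteristic}
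\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the simple Harish-Chandra modules for an infinite-dimensional generalized Witt algebra over an algebraically closed field of characteristic $p>2$ are the simple subquotients of tensor modules with a finite-dimensional fibre. One non-zero finite-dimensional weight space suffices for this conclusion. For algebras of finite rank we also determine which $p$-characters occur.
\end{abstract}

\maketitle

\section{Introduction}

Mathieu \cite{Mat} classified the simple Harish-Chandra modules, that is, the simple modules with finite-dimensional weight spaces, for the complex Virasoro algebra. His theorem was extended to higher rank and generalized Virasoro algebras in \cite{Su,LZ,GLZ}, and to vector fields on a torus by Billig and Futorny \cite{BF1}. L\"u and Xue \cite{LX} then treated the simple generalized Witt algebras in characteristic zero.

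Generalized Witt algebras were originally introduced in characteristic $p$, by Kaplansky \cite{Kap}. Such an algebra $W=\K[\Gamma]\otimes T$ is built from a vector space $T$ and an additive subgroup $\Gamma\subset T^*$. For finite $\Gamma$ it is finite-dimensional, and its representations have been studied since the work of Chang \cite{Ch}; see \cite{BO,Shen,Sk,HZ}. For infinite $\Gamma$ the classification of simple Harish-Chandra modules has, to our knowledge, remained open, even when $\dim T=1$. The arguments used in characteristic zero rest on Mathieu's theorem and on orderings of $\Gamma$, and neither is available for a torsion group.

We solve this problem for all $p>2$. Let $\LL\subset W$ be the subalgebra of vector fields with coefficients in the augmentation ideal of $\K[\Gamma]$. An $\LL$-module $U$ and a weight $\lambda$ define a tensor module $\TT(U,\lambda)$, whose weight spaces are copies of $U$. Let $M$ be a simple weight module with $0<\dim M_\lambda<\infty$ for some $\lambda$. Our main result, Theorem \ref{main}, says:

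$\bullet$ if $\dim T<\infty$, then $M$ is a quotient of $\TT(U,\lambda)$ with $U$ simple and finite-dimensional;

$\bullet$ if $\dim T=\infty$, then $M$ is a subquotient of $\TT(U,\lambda)$ with $\dim U=1$.

Thus there are no analogues of highest weight modules. On the other hand, there are many more tensor modules than in characteristic zero. Already for $\dim T=1$ there are simple modules with $p$-dimensional weight spaces which depend on an additive function $\Gamma\to\K$ (Example \ref{ex}).

For $\dim T<\infty$, Theorem \ref{list} sorts the simple modules by their $p$-characters. These are functions $\chi:\Gamma\to T^*$ with $\chi(0)=0$, and such a function occurs if and only if its translates span a finite-dimensional space. It is then a polynomial function, in the sense of finite differences. We list the corresponding simple modules without repetitions when $\deg\chi\le1$, and when multiplication by any non-zero additive function raises the degree of $\chi$. This includes all $\chi$ of degree less than $p-1$. For the remaining $\chi$ we do not compute the simple quotients of tensor modules explicitly, but we put them in bijection with simple modules for a finite-dimensional generalized Witt algebra.

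The key step is a bound on the dimension of the fibre for finite $\Gamma$, which depends only on $p$ and on one weight multiplicity. To pass to infinite $\Gamma$ we use a form of the $A$-cover of \cite{BF1}.

Section 2 introduces tensor modules, and Section 3 studies their fibres and $p$-characters. The uniform bound is proved in Section 4 and the classification in Section 5.

\section{Generalized Witt algebras and their tensor modules}

Throughout, $\K$ is an algebraically closed field of characteristic $p>2$. Let $T\ne0$ be a vector space, and let $\Gamma\subset T^*$ be an additive subgroup whose elements have no common zero in $T\setminus\{0\}$. The group algebra $A=\K[\Gamma]$ has a basis $\{t^a\mid a\in\Gamma\}$, and $T$ acts on it by derivations, $\del(t^a)=a(\del)t^a$.

\begin{dfn}
The {\it generalized Witt algebra} is $W=AT\subset\Der A$. As a vector space $W\cong A\otimes T$, and
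$$[t^a\del,t^b\del']=t^{a+b}\big(b(\del)\del'-a(\del')\del\big).$$
Its {\it rank} is $\dim T$.
\end{dfn}

The centre of $W$ is zero. A {\it weight} module is a direct sum of eigenspaces $M_\mu$, $\mu\in T^*$, for $T$. We consider only weight modules supported in one coset $\beta+\Gamma$, as simple ones always are. Write $\UU(W)_0$ for the zero weight space of the enveloping algebra $\UU(W)$. We shall use two standard facts. A simple weight module $M$ with $M_\lambda\ne0$ is determined by the simple $\UU(W)_0$-module $M_\lambda$. Moreover, $M$ is a subquotient of a weight module $Y$ if and only if $M_\lambda$ is a subquotient of $Y_\lambda$.

Let $\mm$ be the augmentation ideal of $A$. Set $W^j=\mm^jT$ and $\LL=W^1$. Then $W=T\oplus\LL$, and $[W^i,W^j]\subset W^{i+j-1}$ for $i,j\ge1$. The subalgebra $\LL$ is spanned by the elements $D_a(\del)=(t^a-1)\del$, which satisfy
\begin{equation}\label{DD}
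[D_a(\del),D_b(\del')]=b(\del)\big(D_{a+b}(\del')-D_b(\del')\big)-a(\del')\big(D_{a+b}(\del)-D_a(\del)\big).
\end{equation}

\begin{dfn}[cf.\ \cite{Shen,Jet}]
For an $\LL$-module $U$ and $\beta\in T^*$, the {\it tensor module} with {\it fibre} $U$ is $\TT(U,\beta)=\bigoplus_{\mu\in\beta+\Gamma}t^\mu\otimes U$, with
$$(t^a\del)(t^\mu\otimes u)=t^{\mu+a}\otimes\big(\mu(\del)+D_a(\del)\big)u .$$
\end{dfn}

The module axiom follows from \eqref{DD}. For $\alpha\in\K$ let $\K_\alpha$ be the one-dimensional $\LL$-module on which $D_a(\del)$ acts by $\alpha\,a(\del)$. If $\dim T=n<\infty$, then $D_a(\del)\omega=a\wedge\iota_\del\omega$ defines a simple $\LL$-module $\Lambda^j=\Lambda^jT^*$ for $0\le j\le n$. Here $\Lambda^0=\K_0$ and $\Lambda^n=\K_1$. We put $\Omega^j(\beta)=\TT(\Lambda^j,\beta)$.

For a weight module $M$, the product $\overline M=\prod_\mu M_\mu$ is again a $W$-module. Let $\delta M\subset\overline M$ be the span of the vectors
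$$\delta_\del v=\sum_{a\in\Gamma}(t^a\del)v,\qquad \del\in T,\ v\in M .$$
This space may be identified with a weight space of the $A$-cover of $M$ defined in \cite{BF1}.

\begin{lem}\label{rec}
(1) If $U\subset\overline M$ is an $\LL$-submodule, then $t^\mu\otimes u\mapsto u_\mu$ is a homomorphism of $W$-modules $\TT(U\otimes\K_1,\beta)\to M$.

(2) If $M=\TT(U\otimes\K_1,\beta)$, then the constant vectors $\sum_\mu t^\mu\otimes u$ form an $\LL$-submodule of $\overline M$ isomorphic to $U$.

(3) For every $M$, the space $\delta M$ is an $\LL$-submodule of $\overline M$.
\end{lem}
\begin{proof}
For $u\in\overline M$ we have $(D_a(\del)u)_{\mu+a}=(t^a\del)u_\mu-(\mu+a)(\del)u_{\mu+a}$. This gives (1) and (2). Part (3) follows from $[D_b(\del'),\delta_\del]=-b(\del')\delta_\del-b(\del)\delta_{\del'}$.
\end{proof}

The next two propositions have well-known counterparts in characteristic zero \cite{Rao,LLZ} and for finite $\Gamma$ \cite{Sk,HZ}. We give proofs valid for every $\Gamma$.

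\begin{prp}\label{deRham}
Let $\dim T=n<\infty$. The formula $d(t^\mu\otimes\omega)=t^\mu\otimes\mu\wedge\omega$ defines homomorphisms $\Omega^j(\beta)\to\Omega^{j+1}(\beta)$. The modules $d\Omega^j(\beta)$, $0\le j<n$, are simple and pairwise non-isomorphic. The weights of $d\Omega^j(\beta)$ are the non-zero elements of $\beta+\Gamma$, each with multiplicity $\binom{n-1}{j}$. Every non-trivial simple subquotient of any $\Omega^i(\beta)$ is one of these modules.
\end{prp}
\begin{proof}
With $\nu=\mu+a$ we have Cartan's formula
$$(t^a\del)(t^\mu\otimes\omega)=t^\nu\otimes\big(\nu\wedge\iota_\del\omega+\iota_\del(\mu\wedge\omega)\big).$$
It shows that $d$ is a homomorphism. The resulting complex is exact in every non-zero weight. This gives the multiplicities, and it gives the last claim once simplicity is known.

Let $Y\subset d\Omega^j(\beta)$ be a non-zero submodule. Let $P\subset\Lambda^j$ be the span of all $\iota_\del\omega$ with $t^\mu\otimes\omega\in Y$ for some $\mu$. Then $P\ne0$, and Cartan's formula gives $t^\nu\otimes\nu\wedge P\subset Y$ for all $\nu\in\beta+\Gamma$. So $P$ is stable under all operators $\iota_\del\circ(\nu\wedge)$, and hence under $\mathfrak{gl}(T^*)$. Thus $P=\Lambda^j$ and $Y=d\Omega^j(\beta)$.

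The same formula shows that $\delta(d\Omega^j(\beta))$ is the image under $d$ of the constant vectors. By Lemma \ref{rec}(2) this $\LL$-module is isomorphic to $\Lambda^j\otimes\K_{-1}$, which determines $j$.
\end{proof}

\begin{prp}\label{first}
Let $\dim T=n<\infty$. Let $U$ be a simple finite-dimensional $\LL$-module with $W^2U=0$, not isomorphic to any $\Lambda^j$. Then $\TT(U,\beta)$ is simple. It is not a subquotient of $\TT(U',\beta)$ for any simple finite-dimensional $U'\not\cong U$ with $W^2U'=0$.
\end{prp}
\begin{proof}
Put $V=U\oplus U'$, where $U'=0$ is allowed. On $V$ the operator $D_a(\del)$ is additive in $a$. Fix $a\in\Gamma$ and set $P(x)=(t^{a-x}\del)(t^x\del')\in\UU(W)$ for $x\in\Gamma$. Then
$$P(x)(t^\mu\otimes v)=t^{\mu+a}\otimes\big(\mu(\del)+D_a(\del)+x(\del)-D_x(\del)\big)\big(\mu(\del')+D_x(\del')\big)v .$$
Hence $P(b+c)-P(b)-P(c)+P(0)$, an analogue of the differentiators of \cite{BF1}, acts on $\TT(V,\beta)$ as $t^a\otimes Q$, where
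\begin{equation}\label{Q}
Q=\big(b(\del)-D_b(\del)\big)D_c(\del')+\big(c(\del)-D_c(\del)\big)D_b(\del').
\end{equation}

The image of $\UU(\LL)$ in $\End V$ is $B=\End U\times\End U'$. Consider the elements $R\in B$ such that $t^a\otimes R$ lies in the image of $\UU(W)$ for every $a$. They form a two-sided ideal, because
\begin{align*}
(t^b\del)(t^{a-b}\otimes R)-\del\,(t^a\otimes R)&=t^a\otimes\big(D_b(\del)-b(\del)\big)R,\\
(t^{a-b}\otimes R)(t^b\del)-(t^a\otimes R)\,\del&=t^a\otimes RD_b(\del).
\end{align*}
If some operator \eqref{Q} is non-zero on $U$, this ideal contains $\End U\times0$, and both claims follow.

Suppose that all operators \eqref{Q} vanish on $U$. Extend $b\mapsto D_b(\del)$ and $b\mapsto b(\del)$ linearly to $\K\otimes_{\F_p}\Gamma$. Taking $b=c$, we get
$$D_b(\del)D_b(\del')=b(\del)D_b(\del').$$
The operators $D_b(\del)$ with $b$ in the kernel of $\K\otimes\Gamma\to T^*$ have square zero and span an abelian ideal in the image of $\LL$. Since $U$ is simple, they vanish. So $U$ is a $\mathfrak{gl}_n$-module on which $E_{ii}^2=E_{ii}$.

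Its weights lie in $\{0,1\}^n$. As $-1,2\notin\{0,1\}$ in $\K$, they define a $\Z^n$-grading of the module $U$. Thus $U$ is a simple highest weight module. Let $v$ be a highest weight vector, of weight $\lambda$. If $\lambda_i=0$ and $\lambda_{i+1}=1$, then $E_{i+1,i}v=0$ by weights, whereas $E_{i,i+1}E_{i+1,i}v=-v$. Hence $\lambda=(1,\dots,1,0,\dots,0)$ and $U\cong\Lambda^j$, a contradiction.
\end{proof}

\begin{exa}\label{ex}
Let $T=\K\del$, so that $\Gamma\subset\K$. Let $\theta:\Gamma\to\K$ be any additive map not proportional to the inclusion, and let $\alpha\in\K$. On the space with basis $\{u_i\mid i\in\F_p\}$ put $Hu_i=(\alpha-i)u_i$ and $Eu_i=u_{i+1}$. Since $[H,E]=-E$, the formula $D_a(\del)=aH+\theta(a)E$ defines a simple $\LL$-module. By Proposition \ref{first},
$$(t^a\del)\,v_{\mu,i}=\big(\mu+(\alpha-i)a\big)v_{\mu+a,i}+\theta(a)\,v_{\mu+a,i+1}$$
defines a simple $W$-module with weight spaces of dimension $p$.
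\end{exa}

\section{$p$-characters and $\LL$-modules}

We refer to \cite{SF} for the basic theory of restricted Lie algebras. Denote by $x^{[p]}$ the $p$-th power of $x\in W$ in $\End A$. If $f\in\mm$, then $f^p=0$, and Hochschild's formula gives
$$(f\del)^{[p]}=(f\del)^{p-1}(f)\,\del\in fA\del .$$
Together with Jacobson's formula this yields
\begin{equation}\label{pow}
x^{[p]}\in W^{p(j-1)+1}\qquad\text{for }x\in W^j,\ j\ge1 .
\end{equation}
In particular $\LL$ is restricted. The map $\xi(x)=x^p-x^{[p]}$ is a $p$-semilinear map from $\LL$ to the centre of $\UU(W)$. We have
\begin{equation}\label{xi}
\xi(D_a(\del))=(t^a\del)^p-\del^p+a(\del)^{p-1}\del .
\end{equation}
Indeed, the right-hand side acts by zero on $A$, and $\ad(x^p)=(\ad x)^p$, so it is central in $\UU(W)$. By Jacobson's formula the two sides differ by an element of $W$, whose centre is zero.

\begin{dfn}
A module for $W$ or $\LL$ has {\it $p$-character} $\chi\in\LL^*$ if $\xi(x)$ acts on it as $\chi(x)^p$ for all $x\in\LL$. The {\it degree} of $\chi\neq0$ is $\sup\{j\mid\chi(W^j)\ne0\}$, and $\deg0=0$.
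\end{dfn}

Every simple finite-dimensional $\LL$-module has a $p$-character. So does every simple weight module with a non-zero finite-dimensional weight space, since $\xi(x)$ preserves weight spaces. The map $t^\mu\otimes u\mapsto u$ is an $\LL$-homomorphism $\TT(U,\beta)\to U$, bijective on each weight space. Therefore $\TT(U,\beta)$ has the same $p$-character as $U$.

For the rest of this section $\dim T=n<\infty$. Consider the ideal $\nn=\{f\in\mm\mid Tf\subset\mm\}$ of $A$. The $\LL$-module $\mm/\nn\cong T^*$ is restricted, so all $\Lambda^j$ and $\K_{\pm1}$ have $p$-character zero.

\begin{lem}\label{kill}
Let $J\subset\nn$ be an $\LL$-stable ideal of $A$, for instance $\mm^j$ with $j\ge2$, and let $\chi(JT)=0$. Then $JT$ annihilates every simple finite-dimensional $\LL$-module with $p$-character $\chi$. If $J$ has finite codimension, such modules exist and are finite in number.
\end{lem}
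\begin{proof}
The space $JT$ is an ideal of $\LL$. By the formulas of Hochschild and Jacobson, $x^{[p]}\in JT\cap W^2$ for $x\in JT$. The element $x$ involves only a finite subgroup of $\Gamma$, whose augmentation ideal is nilpotent. So \eqref{pow} shows that $x$ is $p$-nilpotent. Thus $JT$ acts by nilpotent operators, and by Engel's theorem it acts by zero on a simple module. The modules in question are therefore the simple finite-dimensional modules for the $\chi$-reduced enveloping algebra of $\LL/JT$. If $J$ has finite codimension, this algebra has dimension $p^{\dim\LL/JT}$.
\end{proof}

In characteristic zero, the operators $D_a(\del)$ are polynomial in $a$ \cite{Jet,BF2}. The following lemma replaces this fact. As in \cite{BF2}, the proof compares two instances of \eqref{DD} with the same sum of indices.

\begin{lem}\label{trans}
Let $U$ be an $\LL$-module of dimension $r$, and let $\del\in T$. Let $E(\del)$ be the space of functions on $\Gamma$ spanned by the constants and all translates of the matrix coefficients of $a\mapsto D_a(\del)|_U$. Then $\dim E(\del)\le4r^2+2$.
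\end{lem}
\begin{proof}
Assume $\del\ne0$, and write $D_a=D_a(\del)$, $\bar a=a(\del)$. By \eqref{DD},
$$(\bar b-\bar a)D_{a+b}=[D_a,D_b]+\bar bD_b-\bar aD_a .$$
As functions of $a$, the matrix coefficients of the right-hand side lie in a space $E_0$ which is independent of $b$, contains the constants, and has dimension at most $2r^2+1$. Fix $c\in\Gamma$ with $\bar c\ne0$. Replace $(a,b)$ by $(a+c,b-c)$ and subtract. We find that the coefficients of $2\bar cD_{a+b}$ lie in the sum of $E_0$ and its translate by $c$.
\end{proof}

\begin{cor}\label{small}
Let $U$ be a simple $\LL$-module of dimension $r$.

(1) $\dim\delta\TT(U,\beta)\le nr(4r^2+2)$.

(2) If $n\ge5r^2+3$, then $U\cong\K_\alpha$ for some $\alpha$.
\end{cor}
\begin{proof}
The component of $\delta_\del(t^\nu\otimes u)$ of weight $\beta+a$ is $(\nu(\del)+D_{a+\beta-\nu}(\del))u$. As a function of $a$ it belongs to $E(\del)\otimes U$. Letting $\del$ run over a basis of $T$ gives (1).

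For (2), suppose $b(\del)=0$, and let $\psi$ be a matrix coefficient of $a\mapsto D_{a+b}(\del)-D_a(\del)$. By \eqref{DD}, the function $a(\del')\psi(a)$ is a coefficient of $-[D_a(\del),D_b(\del')]$. So it lies in a space of dimension at most $r^2$ which is independent of $\del'$. It follows that the support of $\psi$ spans a subspace $V\subset T^*$ with $\dim V\le r^2$.

Since $\Gamma$ spans $T^*$, it meets more than $4r^2+2$ cosets of $V$. The corresponding translates of $\psi$ lie in $E(\del)$ and have disjoint supports. Hence $\psi=0$.

Thus $D_{a+b}(\del)=D_a(\del)$ on $U$ whenever $b(\del)=0$. Taking $a=0$, we see that $D_b(\del)=b(\del)H_b$ for all $\del$, with some operators $H_b$, $b\neq 0$. For linearly independent $a,b$ we then get $H_a=H_{a+b}=H_b$. So all $H_b$ coincide, and they are scalar because $U$ is simple.
\end{proof}

\begin{dfn}
We say that $\chi\in\LL^*$ has {\it finite rank} if $\chi(IT)=0$ for some ideal $I\subset\mm$ of finite codimension in $A$.
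\end{dfn}

View $\chi$ as the function $a\mapsto\chi(D_a(\cdot))$ from $\Gamma$ to $T^*$. Then finite rank means that its translates span a finite-dimensional space, and $\deg\chi\le h$ means that its differences of order $h+1$ vanish. Since $\mm$ is nil, an ideal of finite codimension contains a power of $\mm$. So finite rank implies finite degree.

\begin{prp}\label{finrank}
The $p$-character of a simple finite-dimensional $\LL$-module has finite rank. Conversely, for every $\chi$ of finite rank there is an ideal $J$ of finite codimension as in Lemma \ref{kill}.
\end{prp}
\begin{proof}
Identify functions on $\Gamma$ with elements of $A^*$. Given $U$, let $I\subset\mm$ be the annihilator of $\sum_\del E(\del)$. It is an ideal, and it has finite codimension by Lemma \ref{trans}. For $f\in I$ both $f\del$ and $(f\del)^{[p]}$ lie in $IT$, which annihilates $U$. So $\chi(f\del)=0$.

Conversely, let $\chi(IT)=0$. We may assume $I\subset\nn$. Put
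$$J=\{f\in A\mid\mm^j\,T^jf\subset I\text{ for all }j\ge0\},$$
where $T^jf$ is the span of the derivatives of $f$ of order $j$. By the Leibniz rule $J$ is an $\LL$-stable ideal contained in $I$. If $\mm^N\subset I$, then $J$ contains every $f$ with $T^jf\subset I$ for all $j<N$. Hence it has finite codimension.
\end{proof}

\section{Modules for finite-dimensional generalized Witt algebras}

The space $\Theta=\Hom(\Gamma,\K)$ acts on $A$ by derivations, $\theta(t^a)=\theta(a)t^a$. It acts on $W$ by $\theta(f\del)=\theta(f)\del$, and $\theta(W^{j+1})\subset W^j$.

\begin{dfn}
For $\chi$ of finite degree $h\ge2$ set
$$\Theta_\chi=\{\theta\in\Theta\mid\chi(\theta(W^{h+1}))=0\}.$$
We call $\chi$ {\it non-degenerate} if $\Theta_\chi=0$.
\end{dfn}

In terms of functions, $\theta\in\Theta_\chi$ means that the product $\theta\chi$ still has degree at most $h$.

In the rest of this section $\Gamma$ is finite, of order $p^m$ with $m\ge2$. Then $T$ is finite-dimensional and $\overline M=M$ for every weight module. Equalities of weight multiplicities like the following one go back to Benkart and Osborn \cite{BO}.

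\begin{lem}\label{mult}
In a finite-dimensional weight module $N$, all non-zero elements of $\beta+\Gamma$ have the same multiplicity. If $N$ has a $p$-character $\chi\ne0$, this holds for all elements of $\beta+\Gamma$.
\end{lem}
\begin{proof}
Let $0\ne a\in\Gamma$ and $\mu\notin\F_pa$. Choose $\del$ with $a(\del)=1$ and $\mu(\del)\notin\F_p$. The elements $\del,t^{\pm a}\del$ span a copy of $\mathfrak{sl}_2$ acting on $\bigoplus_{i\in\F_p}N_{\mu+ia}$. The centralizer of $\del$ in $\UU(\mathfrak{sl}_2)$ is commutative, so in each composition factor the eigenvalues of $\del$ are simple. Their sum is zero and $\mu(\del)\notin\F_p$, so there are $p$ of them. Hence $\dim N_\mu=\dim N_{\mu+a}$.

This compares any two non-zero weights, unless both lie in one subgroup $\F_pa\subset\Gamma$. In that case compare each with an element of $\Gamma\setminus\F_pa$.

Finally, let $\beta\in\Gamma$ and $\chi(D_a(\del))\ne0$. By \eqref{xi}, $(t^a\del)^p$ is a non-zero scalar on $\bigoplus_iN_{ia}$. Therefore $\dim N_0=\dim N_a$.
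\end{proof}

In the next two lemmas $U$ is a simple finite-dimensional $\LL$-module whose $p$-character $\chi$ has degree $h\ge2$, and $s=\dim\Theta_\chi$. By Lemma \ref{kill}, $W^{h+1}U=0$. Hence $W^h$ commutes with $W^2$ on $U$. By \eqref{pow}, the operator $x-\chi(x)$ is nilpotent on $U$ for $x\in W^h$.

The first lemma adapts the argument of Blattner's irreducibility criterion \cite{Bl}; see also \cite[Chapter 5]{SF}.

\begin{lem}\label{upper}
Every non-zero quotient of $X=\TT(U\otimes\K_1,\beta)$ has dimension at least $p^{m-s}\dim U$. If $s=0$, then $X$ is simple and $\{v\in X\mid W^{h+1}v=0\}\cong U$ as $\LL$-modules.
\end{lem}
\begin{proof}
Regard $X$ as the space of functions $\Gamma\to U$, and identify $U$ with the constants by Lemma \ref{rec}(2). For $\theta\in\Theta$ let $\hat\theta$ be the operator of multiplication by $\theta$. Then $[\hat\theta,x]=\theta(x)$ for $x\in W$.

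Filter $X$ by the subspaces $X_j$ spanned by $\hat\theta_1\cdots\hat\theta_iU$ with $i\le j$. Since $\del\in T$ acts as $\hat\del+\beta(\del)$, we have $WU\subset X_1$. For $x\in W^{h+1}$ and $u\in U$,
$$x\,\hat\theta_1\cdots\hat\theta_ju=\sum_{I\subset\{1,\dots,j\}}(-1)^{|I|}\Big(\prod_{i\notin I}\hat\theta_i\Big)\Big(\prod_{i\in I}\theta_i\Big)(x)\,u .$$
The term with $I=\emptyset$ vanishes. The terms with $|I|=2$ lie in $X_{j-2}$, since $W^{h-1}\subset\LL$. The terms with $|I|\ge3$ also lie in $X_{j-2}$, since $WU\subset X_1$.

Now fix a basis $\theta_1,\dots,\theta_m$ of $\Theta$ whose last $s$ elements span $\Theta_\chi$, and put $q=m-s$. Then
$$\gr X=\K[\theta_1,\dots,\theta_m]/(\theta_1^p,\dots,\theta_m^p)\otimes U,$$
and $x\in W^{h+1}$ induces on it the operator of degree $-1$
$$E_x=-\sum_i\frac{\del}{\del\theta_i}\otimes\theta_i(x).$$
These operators preserve $Y=\K[\theta_1,\dots,\theta_q]/(\theta_1^p,\dots,\theta_q^p)\otimes U$.

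By the definition of $\Theta_\chi$ there are $x_1,\dots,x_q\in W^{h+1}$ with $\chi(\theta_i(x_l))=\delta_{il}$ for $i,l\le q$. The operators $\theta_i(x_l)-\delta_{il}$ on $U$ commute and are nilpotent, so the matrix $(\theta_i(x_l))_{i,l\le q}$ is invertible. A vector of $Y$ annihilated by all $E_x$ is thus annihilated by all $\del/\del\theta_i$, and lies in $U$.

Let $R\subset X$ be a proper submodule. Since $U$ is simple and generates $X$, we have $R\cap U=0$. The graded space $\gr R\cap Y$ is stable under all $E_x$ and vanishes in degree $0$. Considering an element of least degree, we see that it is zero. Hence $\dim X/R\ge\dim Y=p^{m-s}\dim U$.

If $s=0$, this shows that $X$ is simple. In this case $Y=\gr X$, so the leading term of a vector annihilated by $W^{h+1}$ has degree $0$.
\end{proof}

The second lemma shows that $\dim U$ grows much faster than the factor $p^s$ lost above.

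\begin{lem}\label{lower}
We have $h\ge(p-1)s$. If $s\ge3$, then $(\dim U)^2\ge p^{\binom{s-1}{2}}$.
\end{lem}
\begin{proof}
For any basis $z_1,\dots,z_m$ of $\mm/\mm^2$, the graded algebra of the $\mm$-adic filtration is
$$\gr A=\K[z_1,\dots,z_m]/(z_1^p,\dots,z_m^p),$$
and $\Theta$ acts on it as the span of the $\del/\del z_i$. Fix $\del\in T$ such that $\varphi(f)=\chi(f\del)$ is a non-zero functional on $\gr_hA$.

First choose the basis so that $\Theta_\chi$ is spanned by $\del/\del z_1,\dots,\del/\del z_s$. Then $\varphi$ vanishes on every monomial not divisible by $(z_1\cdots z_s)^{p-1}$. So $h\ge(p-1)s$.

Now let $s\ge3$, so that $h\ge6$. Choose a new basis in which $\del=\del/\del z_1$. For homogeneous $f,g$ of positive degrees with $\deg f+\deg g=h+1$, and any lifts of them to $A$, we have $\chi([f\del,g\del])=\varphi(f\del(g)-g\del(f))$. Let $u$ be a quadratic monomial in $z_2,\dots,z_m$. There are two cases.

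If $\varphi\circ\del\ne0$ on $\gr_{h+1}A$, put $\psi=\varphi\circ\del$. Then $\chi([u\del,g\del])=\psi(ug)$ for $\deg g=h-1$.

If $\varphi\circ\del=0$, put $\psi=-2\varphi$. Then $\chi([z_1u\del,g\del])=\varphi(\del(z_1ug)-2ug)=\psi(ug)$ for $\deg g=h-2$.

In both cases let $w$ be the lexicographically smallest monomial with $\psi(w)\ne0$. Its degree is at least $(p-1)s$, so it involves at least $s-1$ variables other than $z_1$. Hence it has distinct quadratic divisors $u_1,\dots,u_e$ not involving $z_1$, where $e=\binom{s-1}{2}$. If $u_i<u_l$, then $\psi(u_i\cdot w/u_l)=0$ by the choice of $w$. So the matrix $(\psi(u_i\cdot w/u_l))$ is triangular and invertible. Taking linear combinations, we obtain $y_1,\dots,y_e,x_1,\dots,x_e\in W^2$ with
$$[y_i,x_l]\in W^h,\qquad\chi([y_i,x_l])=\delta_{il}.$$

The space $U_1=\{v\in U\mid xv=\chi(x)v\text{ for all }x\in W^h\}$ is non-zero and $W^2$-stable. In $\End U_1$ we have $[y_i,x_l]=\delta_{il}$. So the operators $\ad y_i$ act as partial derivatives on the ordered monomials $x_1^{k_1}\cdots x_e^{k_e}$, $0\le k_l<p$. A non-trivial linear relation between these monomials could be differentiated to give $1=0$. Therefore $p^e\le(\dim U_1)^2$.
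\end{proof}

\begin{thm}\label{bound}
For every $\ell\ge1$ there is a constant $C(\ell)$, depending only on $\ell$ and $p$, with the following property. Let $N$ be a simple finite-dimensional weight module with $\dim N_\lambda=\ell$ for some $\lambda$. Then $N$ is a quotient of $\TT(V,\lambda)$, where $V$ is simple and either $\dim V\le C(\ell)$ or $V\cong\Lambda^j$ for some $j$.
\end{thm}
\begin{proof}
Take a simple $\LL$-submodule $U\subset N$ and put $V=U\otimes\K_1$. By Lemma \ref{rec}(1), $N$ is a quotient of $\TT(V,\lambda)$. The modules $N$, $U$, $V$ have the same $p$-character $\chi$.

If $\deg\chi\le1$, then $W^2V=0$ by Lemma \ref{kill}. By Proposition \ref{first}, either $V\cong\Lambda^j$ or $\dim V=\ell$.

If $\deg\chi\ge2$, then $\dim N=\ell p^m$ by Lemma \ref{mult}. Lemma \ref{upper} gives $\dim U\le\ell p^s$. By Lemma \ref{lower}, either $s\le2$ or
$$\binom{s-1}{2}\le2s+2\log_p\ell .$$
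This bounds $s$, and with it $\dim V=\dim U$, in terms of $\ell$ and $p$.
\end{proof}

\section{$A$-cover of a Harish-Chandra module}

Now let $\Gamma$ be infinite and $T$ arbitrary. By a {\it finite subalgebra} of $W$ we mean $W'=\K[F]S$, where $F\subset\Gamma$ is a finite subgroup of order at least $p^2$, the subspace $S\subset T$ is finite-dimensional, and the pairing $F\times S\to\K$ has zero kernel on both sides. Section 4 applies to such $W'$.

Any finite $F$ and finite-dimensional $S$ can be enlarged to a pair of this kind. First enlarge $S$ so that $F$ embeds in $S^*$. Then, as long as $F^\perp\cap S\ne0$, adjoin to $F$ an element of $\Gamma$ which does not vanish on this subspace. The enlarged group still embeds in $S^*$. Hence the finite subalgebras form a directed system with union $W$. If $\dim T<\infty$, we always take $S=T$ and write $W'=W_F$.

\begin{lem}\label{approx}
Let $M$ be a simple weight module with $0<\dim M_\lambda<\infty$. For all sufficiently large $W'$, the module $M'=\UU(W')M_\lambda$ is finite-dimensional and has a simple quotient $N'=M'/R'$ with $N'_\lambda=M_\lambda$. Any given finite-dimensional subspace of $M$ lies in $M'$ and meets $R'$ trivially when $W'$ is large enough.
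\end{lem}
\begin{proof}
By \eqref{xi}, each $(t^a\del)^p$ acts by a scalar on each weight space of $M$. So $\dim M'<\infty$ by the Poincar\'e--Birkhoff--Witt theorem.

For large $W'$ the algebras $\UU(W')_0$ and $\UU(W)_0$ have the same image in $\End M_\lambda$, so $M_\lambda$ is a simple $\UU(W')_0$-module. Let $R'$ consist of those $v\in M'$ for which every vector of $\UU(W')v$ has zero $\lambda$-component. Then $M'/R'$ is simple, with $\lambda$-weight space $M_\lambda$.

Since $M$ is simple, a finite-dimensional subspace $V$ lies in $M'$ for large $W'$. For the same reason the subspaces $V\cap R'$, which decrease as $W'$ grows, have zero intersection. Hence they are eventually zero.
\end{proof}

\begin{prp}\label{cover}
Let $\dim T=n<\infty$, and let $M$ be as in Lemma \ref{approx}. Then $\dim\delta M<\infty$.
\end{prp}
\begin{proof}
Put $r=\max(C(\dim M_\lambda),2^n)$. By Theorem \ref{bound}, every $N'$ is a quotient of a tensor module for $W_F$ with a simple fibre of dimension at most $r$. Corollary \ref{small}(1) gives
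$$\dim\delta N'\le nr(4r^2+2),$$
where $\delta N'$ is formed using sums over $F$.

Suppose that $\delta_{\del_1}v_1,\dots,\delta_{\del_e}v_e$, with $v_i\in M_{\nu_i}$, are linearly independent in $\overline M$. There is a finite set $\Sigma\subset\lambda+\Gamma$ for which the truncations
$$w_i=\sum_{\mu\in\Sigma}(t^{\mu-\nu_i}\del_i)v_i$$
are still independent. Take $F$ so large that $\lambda+F$ contains $\Sigma$ and all $\nu_i$, that $M'$ contains all $v_i$, and that the $w_i$ remain independent in $N'$. The image of $w_i$ in $N'$ is the truncation to $\Sigma$ of an element of $\delta N'$. Thus $e\le nr(4r^2+2)$.
\end{proof}

We are ready for the classification.

\begin{thm}\label{main}
Let $W$ be an infinite-dimensional generalized Witt algebra over an algebraically closed field of characteristic $p>2$. Let $M$ be a simple weight $W$-module with $0<\dim M_\lambda<\infty$ for some $\lambda$.

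$\bullet$ If $\dim T<\infty$, then $M$ is a quotient of $\TT(U,\lambda)$ for a simple finite-dimensional $\LL$-module $U$.

$\bullet$ If $\dim T=\infty$, then $M$ is a subquotient of $\TT(\K_\alpha,\lambda)$ for some $\alpha\in\K$.

\noindent Consequently, the simple Harish-Chandra modules are exactly the simple subquotients of these tensor modules, and each of them has bounded weight multiplicities.
\end{thm}
\begin{proof}
Let $\dim T<\infty$. Then $\overline M$ contains a non-zero finite-dimensional $\LL$-submodule. Indeed, if $M$ is trivial we take $M$ itself. Otherwise we take $\delta M$, using Lemma \ref{rec}(3) and Proposition \ref{cover}. Choose a simple submodule in it and apply Lemma \ref{rec}(1). The resulting homomorphism to $M$ is non-zero, hence surjective.

Let $\dim T=\infty$, and put $\ell=\dim M_\lambda$. Consider a large $W'=\K[F]S$ with
$$n=\dim S\ge\max\big(5C(\ell)^2+3,\ \ell+2\big).$$
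By Theorem \ref{bound} and Corollary \ref{small}(2), $N'$ is a quotient of a tensor module for $W'$ with fibre $\K_\alpha$ or $\Lambda^j$. In the second case Proposition \ref{deRham} shows that $N'$ is trivial or is $d\Omega^i(\lambda)$ with $\binom{n-1}{i}=\ell$. As $n-1>\ell$, this forces $i=0$ or $i=n-1$. So in every case $N'$ is a subquotient of a tensor module with fibre $\K_\alpha$ for some $\alpha$. In particular $\ell=1$.

Let $Z(W')$ be the set of $\alpha\in\K$ for which $\UU(W')_0$ acts by the same character on $M_\lambda$ and on $\TT(\K_\alpha,\lambda)_\lambda$. We have just shown that it is non-empty. It is Zariski closed, since the second character is polynomial in $\alpha$, and it decreases as $W'$ grows. Hence all these sets have a common point $\alpha$. Then $M_\lambda\cong\TT(\K_\alpha,\lambda)_\lambda$ as $\UU(W)_0$-modules, and $M$ is a subquotient of $\TT(\K_\alpha,\lambda)$.
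\end{proof}

Denote by $\Irr(W,\chi,\beta)$ the set of isomorphism classes of simple Harish-Chandra modules with $p$-character $\chi$ and support in $\beta+\Gamma$. Denote by $\Irr(\LL,\chi)$ the set of classes of simple finite-dimensional $\LL$-modules with $p$-character $\chi$. We write $\chi_F$ for the restriction of $\chi$ to $\LL_F=\LL\cap W_F$, and $M_F=\bigoplus_{a\in F}M_{\beta+a}$.

\begin{thm}\label{list}
Let $\dim T=n<\infty$. The set $\Irr(W,\chi,\beta)$ is finite, and it is non-empty if and only if $\chi$ has finite rank. Suppose that $\chi$ has finite rank.

(1) If $\deg\chi\le1$, this set consists of the modules $\TT(U,\beta)$ with $U\in\Irr(\LL,\chi)$ different from all $\Lambda^j$. For $\chi=0$ one must add $d\Omega^j(\beta)$, $0\le j<n$, and also the trivial module if $\beta\in\Gamma$.

(2) If $\deg\chi\ge2$ and $\chi$ is non-degenerate, it consists of the modules $\TT(U,\beta)$ with $U\in\Irr(\LL,\chi)$. Every $\chi$ with $2\le\deg\chi<p-1$ is non-degenerate.

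(3) For any $\chi\ne0$ and all sufficiently large $F$, the map $M\mapsto M_F$ is a bijection from $\Irr(W,\chi,\beta)$ to $\Irr(W_F,\chi_F,\beta)$.

\noindent The lists in (1) and (2) have no repetitions.
\end{thm}
\begin{proof}
Apply Lemma \ref{mult} to all $W_F$. It shows that in any subquotient of $\TT(U,\beta)$ the non-zero elements of $\beta+\Gamma$ have equal multiplicities. So $\TT(U,\beta)$ has length at most $2\dim U$. By Theorem \ref{main}, $\Irr(W,\chi,\beta)$ is the set of composition factors of
$$Y=\bigoplus_{U\in\Irr(\LL,\chi)}\TT(U,\beta).$$
The first assertion now follows from Proposition \ref{finrank} and Lemma \ref{kill}. Part (1) follows from Lemma \ref{kill} with $J=\mm^2$ and Propositions \ref{deRham} and \ref{first}.

Let $\chi\ne0$ have degree $h$, and let $J$ be given by Proposition \ref{finrank}. Consider only $F$ so large that $\deg\chi_F=h$ and $\LL_F$ maps onto $\LL/JT$. By Lemma \ref{kill}, applied to $J$ and to $J\cap\K[F]$, restriction identifies $\Irr(\LL,\chi)$ with $\Irr(\LL_F,\chi_F)$.

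Suppose $h\ge2$. The space $\Theta_\chi$ is the inverse limit of the finite-dimensional spaces $\Theta_{\chi_F}$. We claim that the restriction maps $\Theta_{\chi_{F'}}\to\Theta_{\chi_F}$, $F\subset F'$, are injective. Indeed, let $\theta\in\Hom(F',\K)$ vanish on $F$, and let $\theta(a)\ne0$. Choose $x\in W_F^h$ with $\chi(x)\ne0$. Then
$$\chi\big(\theta((t^a-1)x)\big)=\theta(a)\chi(t^ax)=\theta(a)\chi(x)\ne0,$$
so $\theta\notin\Theta_{\chi_{F'}}$. Thus $\Theta_\chi\cong\Theta_{\chi_F}$ for large $F$, and Lemma \ref{lower} gives $(p-1)\dim\Theta_\chi\le h$.

If $\Theta_\chi=0$, apply Lemma \ref{upper} to $U\otimes\K_{-1}$. For all large $F$ the $W_F$-module $\TT(U,\beta)_F$ is simple and determines $U$. This proves (2).

For (3), Lemma \ref{rec}(1) shows that $\Irr(W_F,\chi_F,\beta)$ is the set of composition factors of $Y_F$. By Lemma \ref{mult}, every composition factor of $Y$ or of $Y_F$ has a non-zero weight space of weight $\beta$. Take $F$ so large that $\UU(W_F)_0$ and $\UU(W)_0$ have the same image in $\End Y_\beta$. Then passing to the $\beta$-weight space identifies both sets with the set of composition factors of $Y_\beta$. Finally, for $M\in\Irr(W,\chi,\beta)$ the module $M_F$ is simple, because $M_\beta$ is simple over $\UU(W_F)_0$ and every composition factor of $M_F$ contributes to it.
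\end{proof}

\end{document}
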